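\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ph}{\varphi}
\newcommand{\kinds}{\operatorname{kinds}}
\newcommand{\Mag}{\operatorname{Mag}}

\title{A decision procedure for first-order ``big O'' statements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Given an infinite set $S$ and an ordered ring $R$, consider the
  functions from $S$ to $R$ with $0,1,+,-,\min,\max$, absolute value,
  and the relation $f=g+O(h)$. Avigad and Donnelly gave decision
  procedures for quantifier-free statements about such functions, and
  asked whether the full first-order theory is decidable. We prove
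  that it is decidable for every ordered field, and that exactly five
  theories arise from fields. It is also decidable for the integers,
  and for any Archimedean ring whose ordered additive group is
  decidable. Over an o-minimal field, all definable operations can be
  added without making the theory harder than that of the field. In
  contrast, the set of sentences valid over all ordered rings is
  undecidable, and so is the theory obtained from one particular ring
  whose ordered additive group is decidable.
\end{abstract}

%=========================================================================

\section{Introduction}

Fix an infinite set $S$ and an ordered ring $R$, and write $R^S$ for
the set of all functions from $S$ to $R$. The relation $f=g+O(h)$
holds when a single $C\in R$ satisfies
\[
|f(s)-g(s)|\le C\,|h(s)|
\]
at all points $s$, and $f=O(h)$ is the case $g=0$. Many facts about
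this relation assert that a function exists. One is the decomposition
principle
\[
f=O(|g|+|h|)\ \rightarrow\ \exists k\,\bigl(k=O(g)\wedge f=k+O(h)\bigr).
\]
A more delicate example is the following:
\begin{equation}\label{split:eq}
\parbox{0.82\textwidth}{For every $w\ge1$ there is a $p$ with
$1\le p\le w$ such that, on each subset of $S$, the conditions
$w=O(1)$, $p=O(1)$, and $w=O(p)$ are equivalent.}
\end{equation}
Over the reals one can take $p=\sqrt w$, but we will see that
(\ref{split:eq}) fails over some ordered fields.

Both statements can be written in the first-order language $L$ that
has the big O relation and $0,1,+,-,\min,\max,|\cdot|$. Avigad and
Donnelly \cite{AD} proved that validity in $R^S$ is decidable for
quantifier-free formulas without the symbol $1$, and is independent of
$S$ and $R$. They also handled $1$ over fields, and certain fixed
sequences of growth rates. They asked whether the full first-order
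theory is decidable, whether $1$ can be added when $R=\Z$, and whether
multiplication can be added to the quantifier-free fragment.

For the particular ring $\R$, an answer can be extracted from older
work. Cherlin \cite{Ch} proved that the ring of bounded real functions
on a set, that is, the ring $C(\beta S)$, has a decidable theory. The
members of $\R^S$ are fractions of bounded functions, and $f=O(g)$
says that $f$ is a bounded multiple of $g$. So the theory of $\R^S$ is
decidable, even with multiplication, and we claim no novelty for that
case. Here we address the whole range of rings considered in
\cite{AD}.

We show that the first-order theory of $R^S$ is decidable for
\emph{every} ordered field $R$ and every infinite $S$, and that there
are exactly five such theories. They are distinguished by comparing
$|S|$ with the cofinality of $R$, and by the truth value of
(\ref{split:eq}). If $R$ is an Archimedean ring, the theory is Turing
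equivalent to that of $(R,+,<,1)$; in particular it is decidable for
$\Z$ (Theorem~\ref{linear:theorem}). Some restriction on the ring is
unavoidable: the set of sentences valid in the entire class of
interpretations of \cite{AD} is undecidable
(Theorem~\ref{undecidable:theorem}).

The positive results go beyond linear terms. If $R$ is any o-minimal
expansion of an ordered field, and all its operations are applied
pointwise, then the theory of $R^S$ is Turing equivalent to that of
$R$ (Theorem~\ref{omin:theorem}). This covers multiplication over all
real closed fields, and gives decidability with the real exponential
function if Schanuel's conjecture holds. Unconditionally, we can name
fixed sequences such as $x^q$, $(\log x)^q$, and $e^{qx^r}$, and read
big O in the ``eventually'' sense (Theorem~\ref{fixed:theorem}).

Our strategy is that of Feferman and Vaught \cite{FV}: a statement
about functions is translated into a statement about $S$. (See
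\cite{Tr} for a translation of this sort for lattice-ordered groups of
continuous functions.) Here the translation has to remember on which
subsets of $S$ certain functions are bounded. So we first decide the
theory of boundedness by itself, by cutting $S$ into finitely many
regularly branching trees, and then reduce the other problems to that
one. The undecidability proof borrows an idea of Boja\'nczyk, Parys,
and Toru\'nczyk \cite{BPT}, that boundedness can tell apart the $d$
coordinates of $\N^d$.

%=========================================================================

\section{Expressing pointwise properties}
\label{pointwise:section}

Ordered rings are taken to be linearly ordered commutative domains. We
write $\kappa$ for the cofinality of $R$, the least size of a subset
with no upper bound. It is an infinite regular cardinal. The
\emph{grade} of a set of points is $0$, $1$, or $2$, according as its
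cardinality is less than, equal to, or greater than $\kappa$.

We represent subsets $A$ of $S$ by their characteristic functions,
which are the solutions of $\min(e,1-e)=0$. A \emph{test} is a
first-order formula $\theta(\bar x)$ about $(R,+,<,1)$, and
$\{\theta(\bar f)\}$ denotes the set of $s$ such that
$\theta(\bar f(s))$ holds.

\begin{lemma}\label{pointwise:lemma}
For each test $\theta$, the relation $A=\{\theta(\bar f)\}$ is defined
by a formula of $L$ computable from $\theta$. The relation ``$f=O(g)$
on $A$'' and the grade of $S$ are also expressible in $L$.
\end{lemma}

\begin{proof}
If $e$ represents $A$, then $f=g$ on $A$ if and only if
$\min(|f-g|,e)=0$, and $\{f=g\}$ is the largest such $A$. Inequalities
can be written as equations using $\min$. Connectives correspond to
Boolean operations, and $\{\exists y\,\theta(\bar f,y)\}$ is the
largest of the sets $\{\theta(\bar f,g)\}$.

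We have $f=O(g)$ on $A$ when $f'=O(g')$ for some $f',g'$ that agree
with $f,g$ on $A$. Next, $|A|<\kappa$ if and only if every function is
$O(1)$ on $A$. Finally, $|S|\le\kappa$ if and only if some function is
$O(1)$ only on sets of size less than $\kappa$.
\end{proof}

Suppose $u$ and $v$ map $S$ into linear orders, possibly different
ones. Write $u\lesssim v$ if $u$ is bounded above on every set on
which $v$ is, and $u\approx v$ if this holds in both directions. These
relations hold on a finite union of sets if and only if they hold on
each. They are also preserved by $\max$ and $\min$. For $\min$, note
that a set on which $\min(u,v)$ is bounded is the union of a set on
which $u$ is bounded and a set on which $v$ is.

%=========================================================================

\section{A combinatorial lemma}
\label{combinatorial:section}

In this section and the next, $\kappa$ is any infinite regular
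cardinal, and $D$ is either empty or, if $\kappa>\omega$, a stationary
set of limit ordinals below $\kappa$. For Archimedean rings, only
$\kappa=\omega$ and $D=\emptyset$ will be needed. For $\kappa>\omega$
we use three standard facts \cite[Chapter 8]{Je}. A union of fewer
than $\kappa$ nonstationary sets is nonstationary. A function with
$h(\delta)<\delta$ on a stationary set is constant on a stationary
subset (Fodor). A stationary set is the union of $\kappa$ disjoint
stationary sets (Solovay).

Let $\Lambda$ consist of the formal sums $\alpha+t$, where
$\alpha<\kappa$, $t\in\Q\cap[0,1)$, and $t>0$ unless $\alpha\in D$.
Order it lexicographically, and regard $D$ as a subset of $\Lambda$. A
\emph{gauge} on a set $X$ is a function from $X$ to $\Lambda$ whose
values have only finitely many fractional parts $t$. A set $E$ of
values of a gauge has \emph{grade} $0$ if it is bounded, grade $2$ if
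$E\cap D$ is stationary, and grade $1$ otherwise. Such a set is
bounded exactly when $|E|<\kappa$.

The following hold both for sets of values and for sets of points.
\begin{enumerate}
\item[(G1)] The grade of a union of fewer than $\kappa$ sets is the
  largest of their grades.
\item[(G2)] A set of grade $c\ge1$ has nonempty subsets of all smaller
  grades, and has $\kappa$ disjoint subsets of grade $c$.
\item[(G3)] Let $E$ be a nonempty set of values of grade $c$, and let
  $F_\xi$, for $\xi\in E$, be nonempty sets of grade $c'$. Suppose
  that these are disjoint sets of points, or else sets of values of a
  gauge with $F_\xi$ entirely above $\xi$. Then their union has grade
  \[
  c*c'=\max(c',\min(c,1)).
  \]
\end{enumerate}
The only part of (G3) needing comment is that a union of sets of
values cannot have grade $2$ unless $c'=2$. To see this, assign to
each $\delta\in D$ in the union a $\xi<\delta$ with $\delta\in F_\xi$.
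By Fodor's lemma, and since there are finitely many fractional parts,
$\xi$ is constant on a stationary set.

A \emph{configuration} is a set $X$ together with an assignment of
subsets and gauges to finitely many variables. The \emph{pattern} of a
point records which of the subsets contain it and how the values of
the gauges at that point are ordered. Let $X_\pi$ be the set of points
with pattern $\pi$. For $s\in X_\pi$, list the distinct values of the
gauges as
\[
\beta_1(s)<\dots<\beta_r(s).
\]
A nonempty $Y\subseteq X_\pi$ determines a tree. Its nodes of depth
$l\le r$ are the tuples $(\beta_1(s),\dots,\beta_l(s))$ with $s\in Y$.
The \emph{successors} of a node of depth $l<r$ are the values of
$\beta_{l+1}$ that extend it, and those of a node of depth $r$ are the
points of $Y$ that give rise to it.

Call $Y$ \emph{uniform}, of \emph{kind} $(\pi;c_1,\dots,c_{r+1})$, if
the successors of every node of depth $l-1$ form a set of grade $c_l$.
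Any such tuple counts as a kind, except that we require
$c_1,\dots,c_r\le1$ when $D$ is empty. Kinds with the same pattern are
ordered coordinatewise. A kind is \emph{trivial} if all the $c_l$ are
$0$. By (G1), $Y$ is uniform of trivial kind exactly when
$|Y|<\kappa$.

Given a kind $q$ and a variable, let $q^-$ be the result of removing
that variable from the pattern. If the variable is the only gauge
taking the value $\beta_l$, we also replace the pair $c_l,c_{l+1}$ by
$c_l*c_{l+1}$. Note that $q^-$ is trivial if and only if $q$ is.

\begin{lemma}\label{tree:lemma}
Every subset of a configuration is a finite disjoint union of uniform
sets. Moreover, if $Y$ is uniform of kind $q$, then:
\begin{enumerate}
\item[(a)] The kinds of the uniform subsets of $Y$ are exactly those
  $\le q$.
\item[(b)] If finitely many sets cover $Y$, one of them contains a
  uniform subset of $Y$ of kind $q$.
\item[(c)] If $q$ is nontrivial, $Y$ has infinitely many disjoint
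  uniform subsets of kind $q$.
\item[(d)] When a variable is forgotten, $Y$ is uniform of kind $q^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, consider a set $Z$ with a single pattern. Define
$c_{r+1}(s),\dots,c_1(s)$ for $s\in Z$, in that order, as follows. Let
$Z_l(s)$ consist of the points of $Z$ that agree with $s$ on
$\beta_1,\dots,\beta_{l-1}$ and on $c_{l+1},\dots,c_{r+1}$. Let
$c_l(s)$ be the grade of $\beta_l(Z_l(s))$, or of $Z_l(s)$ itself if
$l=r+1$. Every point of $Z_l(s)$ then agrees with $s$ on $c_l$, hence
on $c_{l-1}$, and so on. So the set of points agreeing with $s$ on all
the $c_i$ includes each $Z_l(s)$, and is therefore uniform.

For (a), passing to a subset cannot raise a grade. Conversely, (G2)
lets us prune the tree, starting at the root, to any smaller kind.

For (b), label each point by a set containing it. Moving toward the
root, use (G1) to give each node a label that is carried by a set of
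its successors of full grade. Keep the points whose entire branch has
the label of the root.

For (c), choose $l$ with $c_l\ge1$, and split the successors of every
node of depth $l-1$ by (G2).

For (d), the tree changes only if some $\beta_l$ disappears. In that
case (G3) applies to the nodes of depth $l-1$. Each deeper node of the
new tree fixes a value of $\beta_{l+1}$, and so comes from fewer than
$\kappa$ old nodes, since $\beta_l<\beta_{l+1}$. There (G1) applies.
\end{proof}

Let $\kinds(Z)$ be the finite set of kinds of uniform subsets of $Z$.
By (a) it is closed downward, and by (b),
\[
\kinds(Z\cup Z')=\kinds(Z)\cup\kinds(Z').
\]
We record three more consequences.
\begin{enumerate}
\item[(K1)] \emph{Every kind occurs in some configuration.} Let
  $\Lambda_0=D\cup\{\alpha+\frac12:\alpha<\kappa\}$. Taking $\kappa^+$
  points for each increasing $r$-tuple from $\Lambda_0$ gives the
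  largest kind with a given pattern. Now apply (a).
\item[(K2)] \emph{Forgetting a variable turns $\kinds(Z)$ into
  $\{q^-:q\in\kinds(Z)\}$.} One inclusion is (d). For the other, let
  $Y$ be uniform of kind $p$ without the variable, and partition it
  into sets that are uniform with the variable, of kinds $q_i$. Then
  $q_i^-\le p$ for all $i$ by (a) and (d), with equality for some $i$
  by (b).
\item[(K3)] \emph{If $p\in\kinds(Z)$ is nontrivial, there is a uniform
  $Y\subseteq Z$ of kind $p$ with $\kinds(Z-Y)=\kinds(Z)$.} If $Y$ and
  $Y'$ are disjoint, then $Z-Y$ and $Z-Y'$ cover $Z$, so no kind is
  lost from both. Hence all but finitely many of the sets provided by
  (c) will do.
\end{enumerate}

%=========================================================================

\section{A decision procedure for boundedness}
\label{gauge:section}

The \emph{gauge language} is the two-sorted first-order language with
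variables $A,B,\dots$ for subsets of a set $S$ and $u,v,\dots$ for
gauges on $S$. Its atomic formulas are $A\subseteq B$, ``$u\le v$ on
$A$,'' ``$u$ is bounded on $A$,'' and ``$u$ is stationary on $A$,''
the last meaning that $u(A)$ has grade $2$. Clearly $u\lesssim v$ is
expressible.

\begin{theorem}\label{gauge:theorem}
For infinite $S$, the set of true sentences of the gauge language is
decidable. It depends only on the grade of $S$ and on whether $D$ is
empty.
\end{theorem}

For $N\ge1$, the \emph{$N$-profile} of a configuration $X$ consists of
$\kinds(X)$ and the numbers $\min(N,|X_\pi|)$. The next lemma will
take care of quantifiers.

\begin{lemma}\label{extension:lemma}
Let $X$ and $X'$ be configurations in the same $k$ variables, with the
same $(2k+2)N$-profile. Given any interpretation of a new variable on
$X$, there is one on $X'$ that yields the same $N$-profile.
\end{lemma}

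\begin{proof}
Let $q$ be a kind in the enlarged set of variables, and let
$Y\subseteq X'$ be uniform of kind $q^-$. We first show that the new
variable can be interpreted
\begin{enumerate}
\item[(i)] on all of $Y$, so that $Y$ is uniform of a kind $\le q$;
\item[(ii)] on some subset of $Y$, so that this subset is uniform of
  kind $q$.
\end{enumerate}
Both are obvious if the variable is a set, or a gauge that $q$ makes
equal to an old one. Otherwise it is a gauge $v$ that has to lie
strictly between $\beta_{l-1}$ and $\beta_l$. Here $\beta_0=0$, and
there is no upper constraint if $l=r+1$. Let $c$ be the grade that $q$
assigns to the values of $v$, and let $c'$ be the next grade in $q$.
Then at each node of $Y$ of depth $l-1$, the set $E$ of successors has
grade $c*c'$. We define $v$ at each such node as a function on $E$,
which leaves all the other grades alone. Choose a rational $\eta>0$
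smaller than the distance between any two distinct numbers among $0$,
$1$, and the fractional parts in use.

For (i), if $c*c'=c'$, put $v=\beta_{l-1}+\eta$, which gives the pair
of grades $(0,c')$. Otherwise $c\ge1$, $c'=0$, and $E$ has grade $1$,
and it is enough to produce the pair $(1,0)$. If $l=r+1$, let $v$ be
injective on $E$, with values of the form $\alpha+\eta$ above
$\beta_r$. If $l\le r$, choose a closed unbounded set
$C\subseteq\kappa$ that contains $0$ and misses $E$. (When $D$ is
empty, take $C=\kappa$.) Put
\[
v=\max(\beta_{l-1},\gamma)+\eta,
\]
where $\gamma$ is the largest element of $C$ below $\beta_l$. Then
$\beta_{l-1}<v<\beta_l$, and each value of $v$ is taken on a bounded
part of $E$. So the set of values of $v$ is unbounded, and it misses
$D$.

For (ii), if $c*c'=0$, use (i). Otherwise, by (G2), choose disjoint
sets $E_\xi\subseteq E$ of grade $c*c'$, indexed by the
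$\xi\in\Lambda_0$ above $\beta_{l-1}$. If $l\le r$, discard the
elements of $E_\xi$ that are $\le\xi$. Put $v=\xi$ on $E_\xi$. This
gives a uniform set of a kind $\ge q$, which can be pruned to kind
$q$.

Now we prove the lemma, working with one old pattern $\pi$ at a time.
It has at most $2k+2$ extensions $\pi'$. Suppose first that $X_\pi$
has no nontrivial kind, so that $|X'_\pi|<\kappa$. Since $|X_\pi|$ and
$|X'_\pi|$ are equal or both at least $(2k+2)N$, we can partition
$X'_\pi$ into parts whose sizes agree with the $|X_{\pi'}|$ up to $N$.
Use (i) to give these parts the required patterns.

Otherwise, let $Q$ be the set of kinds of $X_\pi$ with the new
variable. By (K2) and (K3), there are disjoint uniform sets
$Y_q\subseteq X'_\pi$ of kind $q^-$, one for each nontrivial $q\in Q$,
that leave infinitely many points of $X'_\pi$ unused. Apply (ii) to
each $Y_q$. For each $\pi'$, give $\min(N,|X_{\pi'}|)$ of the unused
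points the pattern $\pi'$. Partition the set where the variable is
still uninterpreted into finitely many uniform sets $Y$. If $Y$ has
nontrivial kind, then by (K2) that kind is $q^-$ for a nontrivial
$q\in Q$. If $Y$ has trivial kind, let $q$ be the trivial kind below
some nontrivial member of $Q$. In either case apply (i).

The kinds that now occur in $X'_\pi$ are exactly those in $Q$. The
last step added points only to patterns that occur infinitely often on
both sides, so the counts are right too. Since we combined finitely
many gauges, the result is again a gauge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gauge:theorem}]
In an $N$-profile, the set of kinds is closed downward. The count for
$\pi$ is positive exactly when some kind has pattern $\pi$, and is $N$
if some nontrivial kind does. Conversely, by (K1), any data satisfying
these conditions are realized by a disjoint union of uniform sets. So
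we can list the possible profiles, knowing only whether $D$ is empty.
By (K2) we can also compute the effect of forgetting a variable.

By recursion on a formula $\Phi$, we compute an $N$ and a list of
$N$-profiles such that a configuration satisfies $\Phi$ if and only if
its profile is listed. The first two atomic formulas depend only on
which patterns occur. For the other two, forget all the gauges but
$u$; the grade of $u(A)$ is then the largest $c_1$ in $\kinds(A)$, or
$0$ if $A$ is empty. Connectives are immediate.

Suppose we have the list for $\Phi$, in $k+1$ variables, and wish to
quantify the last one existentially. Take all the $(2k+2)N$-profiles
whose truncation to $N$ is listed, and forget the last variable. A
configuration with a witness has one of the resulting profiles, and
Lemma~\ref{extension:lemma} gives the converse.

Finally, the profile of an infinite set with no variables is
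determined by its grade.
\end{proof}

%=========================================================================

\section{Handling linear terms}
\label{linear:section}

In this section $R$ is an ordered field or an Archimedean ordered
ring, and $K$ is its field of fractions. An Archimedean ring is either
$\Z$ or a dense subring of $\R$. In all cases $R$ is cofinal in $K$.

Suppose $\kappa>\omega$. Then a bounded subset of $K$ generates a
bounded subring, so $K$ is the union of a strictly increasing chain
$(V_\delta)_{\delta<\kappa}$ of convex subrings, continuous at limits.
Any two such chains agree on a club (a closed unbounded set). Let
$\Gamma_\delta$ be the ordered group of positive elements of $K$
modulo the positive units of $V_\delta$, written additively, and let
$v_\delta$ be the quotient map. Thus for $w\ge1$ we have
$v_\delta(w)>0$ if and only if $w\notin V_\delta$. Call $\delta$
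\emph{discrete} if $\Gamma_\delta$ has a least positive element, which
we denote by $1$. Call $K$ \emph{stationary} if $\kappa>\omega$ and
the discrete ordinals form a stationary set.

For example, order $\Q(X_\alpha:\alpha<\omega_1)$ so that each
$X_\alpha$ exceeds the field generated by its predecessors. Taking
$V_\delta$ to be the convex hull of $\Q(X_\alpha:\alpha<\delta)$, we
have $v_\delta(X_\delta)=1$, so this field is stationary.

\begin{theorem}\label{linear:theorem}
Let $S$ be infinite.
\begin{enumerate}
\item If $R$ is an ordered field, the first-order theory of $R^S$ in
  $L$ is decidable. Exactly five theories arise. One is for
  $|S|<\kappa$. The other four are determined by whether $|S|=\kappa$
  or $|S|>\kappa$, and by whether $R$ is stationary.
\item If $R$ is Archimedean, the theory of $R^S$ depends only on the
  theory of $(R,+,<,1)$ and on whether $S$ is countable, and it is
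  Turing equivalent to the theory of $(R,+,<,1)$.
\item The set of sentences true in all the structures in parts 1 and 2
  is decidable.
\end{enumerate}
\end{theorem}

In particular, $\Z^\N$ has a decidable theory with the constant $1$,
and $\Q^\N$ is elementarily equivalent to $\R^\N$.

We begin by measuring elements of $K$ with gauges. Let $D$ be the set
of discrete limit ordinals if $K$ is stationary, and let it be empty
otherwise. A \emph{size} is a pair $(\lambda,\rho)$ with
$\lambda\in\Lambda$ and $\rho\in\{1,2,\dots,\infty\}$. Put
$(\lambda,\rho)\oplus(\lambda,\rho')=(\lambda,\rho+\rho')$, and let
the sum of two sizes with different first coordinates be the one whose
first coordinate is larger. Define the size $\sigma(w)$ of an element
$w\ge1$ of $K$ as follows.
\begin{itemize}
\item If $\kappa=\omega$, fix a cofinal sequence $1=c_0<c_1<\cdots$,
  and put $\sigma(w)=(i+\frac12,\infty)$ when $c_i\le w<c_{i+1}$.
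\item If $\kappa>\omega$, let $\delta$ be least with
  $w\in V_{\delta+1}$. Put $\sigma(w)=(\delta,i)$ if $\delta\in D$ and
  $v_\delta(w)$ is a positive integer $i$, and
  $\sigma(w)=(\delta+\frac12,\infty)$ otherwise.
\end{itemize}
Note that if $v_\delta(w)$ is a positive integer, then $w$ does lie in
$V_{\delta+1}-V_\delta$.

A \emph{size function} is a function $(u,\rho)$ from $S$ to sizes such
that $u$ is a gauge. Write $(u,\rho)\sim_n(u',\rho')$ if
$u\approx u'$ and, with $B$ the set of points at which the two size
functions differ, $u$ is not stationary on $B\cap\{\rho\le n\}$ and
$u'$ is not stationary on $B\cap\{\rho'\le n\}$. When $D$ is empty
this just says $u\approx u'$. We represent a size function in the
gauge language by $u$ and as many of the sets $\{\rho=i\}$ as are
needed. Then $\sim_n$ and $\oplus$ are expressible. Also, $\sim_n$
holds on a finite union if and only if it holds on each part, and it
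becomes finer as $n$ grows.

\begin{lemma}\label{size:lemma}
The relation $\sim_n$ is an equivalence relation that respects
$\oplus$. Let $p,q,w$ range over functions from $S$ to the elements
$\ge1$ of $K$.
\begin{enumerate}
\item[(a)] $\sigma(pq)\sim_n\sigma(p)\oplus\sigma(q)$. If $p/q$ and
  $q/p$ are bounded by an integer, then $\sigma(p)\sim_n\sigma(q)$.
\item[(b)] Every size function is $\sim_n\sigma(p)$ for some $p$.
\item[(c)] If $\mu\oplus\nu\sim_{2n+1}\sigma(w)$, then $w=pq$ for some
  $p,q$ with $\sigma(p)\sim_n\mu$ and $\sigma(q)\sim_n\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\kappa=\omega$, only the gauges matter, and $\oplus$ is $\max$.
Part (a) follows from $\max(p,q)\le pq\le\max(p,q)^2$. For (b), take
$p=c_i$ where the gauge has integer part $i$. For (c), by symmetry it
is enough to work on the set where $\mu\le\nu$. There $\nu\approx w$.
Let $p=c_i$, where $i$ is largest such that $i\le\mu$ and
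$c_i^2\le w$. Then $p\lesssim\mu$. A set on which $p$ is bounded
splits into a part where $\mu$ is bounded and a part where $w$ is.
Since $\mu\lesssim w$, we get $p\approx\mu$. And $q=w/p$ satisfies
$q\le w\le q^2$, so $q\approx\nu$.

Now let $\kappa>\omega$. Consider clubs $C$ of limit ordinals whose
discrete members all lie in $D$; such clubs exist by the choice of
$D$. The \emph{floor} of a size $(\lambda,\rho)$ is the largest
$\delta\in C\cup\{0\}$ with $\delta\le\lambda$. Its
\emph{$n$-reduction} is $(\delta,\rho)$ if $\lambda=\delta$ and
$\rho\le n$, and is $(\delta,\infty)$ otherwise.

If $u\approx u'$, a bound on either gauge yields a bound on the other.
The limit ordinals closed under these two bounding functions form a
club, whose members $\delta$ satisfy
$u(s)<\delta\leftrightarrow u'(s)<\delta$ for all $s$. Shrinking it to
avoid the two nonstationary sets in the definition, we see that
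$\sim_n$-related size functions have the same $n$-reductions
everywhere, for all sufficiently small $C$. Conversely, agreement for
one $C$ implies $\sim_n$. The reduction of a sum is determined by the
reductions of the summands, so the first claim follows.

In (a) the two sides are actually equal. For (b), the reduction
$(\delta,i)$ is attained by any $p$ with $v_\delta(p)=i$, and
$(\delta,\infty)$ by any positive $p\in V_{\delta+2}-V_{\delta+1}$.

For (c), choose $C$ so that $\mu\oplus\nu$ and $\sigma(w)$ have the
same $(2n+1)$-reductions, and work at a single point. Let $\delta$ be
the floor of $\sigma(w)$, which is the larger of the floors of $\mu$
and $\nu$. If $\delta=0$, take $p=1$. If one of the two floors, say
that of $\mu$, is less than $\delta$, choose $p$ as in (b). Then
$p\in V_\delta$, so $\sigma(w/p)=\sigma(w)$, while $\mu\oplus\nu=\nu$.

In the remaining case the $n$-reductions of $\mu$ and $\nu$ are
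$(\delta,i)$ and $(\delta,j)$, say with $i\le j$. Any $p$ with
$0<v_\delta(p)<v_\delta(w)$ gives both $p$ and $q=w/p$ the floor
$\delta$. If $\delta\notin D$, then $i=j=\infty$ and $\delta$ is not
discrete, so such a $p$ exists and works. If $\delta\in D$, the
hypothesis gives
\[
v_\delta(w)\ge\min(i,n+1)+\min(j,n+1),
\]
with equality when $j$ is finite. Choose $p$ with
$v_\delta(p)=\min(i,n+1)$. Then $v_\delta(q)=j$ if $j$ is finite, and
$v_\delta(q)>n$ otherwise.
\end{proof}

We also need quantifier elimination for $(R,+,<,1)$: every test is
effectively equivalent to a Boolean combination of linear inequalities
and congruences modulo $mR$, for some integer $m\ge1$. For $\Z$ this
is Presburger's theorem, and for fields one can take $m=1$. For dense
subgroups of $\R$ see \cite{RZ,We}; a single equivalent serves for all
of them if we also allow the sentences $|R/pR|\ge p^j$, for $p$ prime.

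A \emph{form} is a rational linear combination of $1$ and variables,
evaluated in $K$. A \emph{ratio} is an expression $[a:b]$, where $a$
and $b$ are forms. Its value is $\max(1,|a|/|b|)$, or $1$ if $b=0$.

\begin{lemma}\label{translation:lemma}
From a formula $\ph(\bar x)$ of $L$ one can compute tests $\theta_i$,
ratios $w_j$, a number $n$, and a formula $\Phi$ of the gauge language
such that
\[
R^S\models\ph(\bar f)\iff
\Phi\bigl(\{\theta_1(\bar f)\},\dots;\ \sigma(w_1(\bar f)),\dots\bigr),
\]
and such that $\Phi$ is invariant under $\sim_n$ in each size
argument. The computation depends only on whether $R$ is treated as a
field, as $\Z$, or as a dense Archimedean ring.
\end{lemma}

\begin{proof}
Introducing quantifiers, we can assume that big O occurs only in the
form $f=O(g)$, with $f$ and $g$ variables. This says that
$\{g=0\}\subseteq\{f=0\}$ and that $[f:g]$ is bounded. An equation
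says that a test holds everywhere. Connectives are immediate.

Suppose $\ph(\bar x,y)$ has been translated. By invariance,
$\exists y\,\ph(\bar f,y)$ holds if and only if there are sets $A_i$
and size functions $\sigma_j$ that satisfy $\Phi$ and the condition
\begin{equation}\label{realize:eq}
\exists g\,\Bigl(\bigwedge_i A_i=\{\theta_i(\bar f,g)\}\ \wedge\
\bigwedge_j\sigma_j\sim_n\sigma(w_j(\bar f,g))\Bigr).
\end{equation}
So it suffices to translate (\ref{realize:eq}).

Eliminate quantifiers from the $\theta_i$, using a single modulus $m$.
Choose a finite nonempty set $E$ of forms in $\bar x$ such that every
form involving $y$ in the resulting inequalities, or in the $w_j$, is
a rational multiple of $y-e$ for some $e\in E$. Let $M$ be a common
denominator for the coefficients in $E$. Let $B$ consist of the forms
in the $w_j$ that do not involve $y$, the forms $(e-e')/2$ for
$e,e'\in E$, the constants $0,1/M,2/M,\dots,1$, and the negatives of
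all these.

Given $\bar x$ and $y$ in $R$, let $e$ be the member of $E$ nearest to
$y$, breaking ties by a fixed ordering of $E$, and let $r=|y-e|$. The
\emph{case} of $(\bar x,y)$ records $e$, the sign of $y-e$, the
ordering of $r$ and the values of the members of $B$, and the truth
values of the $\theta_i$. For each of the finitely many cases
$\gamma$, let $\theta_\gamma(\bar x)$ be the test saying that
$(\bar x,y)$ is in case $\gamma$ for some $y\in R$.

Call $\gamma$ \emph{closed} if it makes $r$ equal to some $b\in B$.
Then $y$ is one of the forms $e\pm b$, and each $w_j$ becomes a ratio
in $\bar x$.

Otherwise call $\gamma$ \emph{open}. Then $b<r<b'$, where $b\ge0$ and
$b'$ are consecutive among the values of $B\cup\{\infty\}$. Put
$p=r/b$ if $b>0$, and $q=b'/r$ if $b'<\infty$. At least one of these
is defined, and if both are, then $pq=[b':b]$. Since $e$ is nearest to
$y$, for each $e'\in E$ we have
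\[
\max(r,|e-e'|/2)\le|y-e'|\le3\max(r,|e-e'|/2).
\]
So, up to a factor bounded above and below by positive rationals, each
$w_j$ is a ratio of two members of $B\cup\{r\}$, determined by
$\gamma$. Such a ratio that involves $r$ is either $1$ or one of
\[
[r:a]=p\cdot[b:a]\quad(0<|a|\le b),\qquad
[a:r]=q\cdot[a:b']\quad(|a|\ge b').
\]
Thus, in every case $\gamma$, Lemma~\ref{size:lemma}(a) gives
$\sigma(w_j)\sim_n\xi_{\gamma,j}(\sigma(p),\sigma(q))$, where
$\xi_{\gamma,j}(\mu,\nu)$ is one of $\sigma(w)$, $\mu\oplus\sigma(w)$,
or $\nu\oplus\sigma(w)$, for a ratio $w$ in $\bar x$.

We claim that (\ref{realize:eq}) holds if and only if there are size
functions $\mu,\nu$ and a partition of $S$ into possibly empty sets
$S_\gamma\subseteq\{\theta_\gamma(\bar f)\}$ such that, on each
$S_\gamma$:
\begin{itemize}
\item membership in $A_i$ is the truth value that $\gamma$ gives
  $\theta_i$;
\item $\sigma_j\sim_n\xi_{\gamma,j}(\mu,\nu)$ for each $j$;
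\item if $\gamma$ is open and $0<b<b'<\infty$, then
  $\mu\oplus\nu\sim_{2n+1}\sigma([b':b])$.
\end{itemize}
This is a formula of the gauge language, applied to tests and ratios
of $\bar f$, and it is invariant under $\sim_{2n+1}$. So the claim
will finish the proof.

Given $g$, sort the points by case and take $\mu=\sigma(p)$ and
$\nu=\sigma(q)$ wherever $p$ and $q$ are defined. For the converse, we
define $g$ on each $S_\gamma$. If $\gamma$ is closed, it prescribes
$g$. If $\gamma$ is open, Lemma~\ref{size:lemma}(c), or (b) when only
one of $p,q$ is defined, provides a positive $K$-valued function $r^*$
with $b\le r^*\le b'$ such that $\sigma(r^*/b)\sim_n\mu$ and
$\sigma(b'/r^*)\sim_n\nu$, whenever these quotients are defined. By
part (a) of that lemma, it is enough to find at each point a $y\in R$
in case $\gamma$ whose $r$ is within a fixed factor of $r^*$.

Since $\theta_\gamma$ holds, some $y_0\in R$ is in case $\gamma$. As
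$r$ varies over $(b,b')$, with the sign of $y-e$ fixed, $y$ crosses no
midpoint $(e+e')/2$ and hence no member of $E$. So all the points of
$y_0+mR$ in this interval are in case $\gamma$. If $R\ne\Z$, this
coset is dense in $K$, and we can arrange $r^*/2<r<2r^*$. If $R=\Z$,
then $b\ge1$, because $|y_0-e|$ is a multiple of $1/M$ that is not a
value of $B$. In that case we can arrange $|r-r^*|\le m$, and then $r$
and $r^*$ are within a factor of $m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear:theorem}]
Apply Lemma~\ref{translation:lemma} to a sentence. The tests are
sentences, so the corresponding sets are $\emptyset$ or $S$. The
ratios are constants, so by invariance their sizes can be replaced by
arbitrary bounded size functions. Once the tests have been evaluated,
we are left with a sentence of the gauge language, which
Theorem~\ref{gauge:theorem} decides. Together with
Lemma~\ref{pointwise:lemma}, this proves part 2.

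Tests without variables have the same computable truth values in all
ordered fields. So in part 1 the theory is decidable, and depends only
on the grade of $S$ and on whether $R$ is stationary. If $|S|<\kappa$,
then $f=O(g)$ just says $\{g=0\}\subseteq\{f=0\}$. The theory is then
that of an infinite direct power of a divisible ordered group with a
positive constant, which is independent of $R$ by \cite{FV}. This
leaves at most five theories, and all five situations occur, using
$\R$ and the example above.

The grade of $S$ is expressible, so it remains to detect stationarity
when $|S|\ge\kappa$. If $R$ is not stationary, (\ref{split:eq})
follows from Lemma~\ref{size:lemma}(c) with $\mu=\nu=\sigma(w)$. If
$R$ is stationary, choose distinct points $s_\delta$ for $\delta\in D$,
and a function $w\ge1$ with $v_\delta(w(s_\delta))=1$. Suppose $p$
satisfies (\ref{split:eq}), so that $p\approx w\approx w/p$. For all
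$\delta$ in some club, these three functions lie in $V_\delta$ at the
same points. Taking such a $\delta$ in $D$ and evaluating at
$s_\delta$, we write the least positive element of $\Gamma_\delta$ as
a sum of two positive elements, which is impossible.

For part 3, the five theories of fields and the two of $\Z$ can be
checked one by one. Over dense Archimedean rings, for each grade of
$S$, a sentence reduces to a Boolean combination of statements
$|R/pR|\ge p^j$ and $k\in mR$, with $k\in\Z$. The latter holds exactly
when $R=pR$ for all primes $p$ dividing $m/\gcd(k,m)$. So it suffices
to show that finitely many of the dimensions $d_p=\dim R/pR$ can be
given arbitrary finite values. By the Chinese remainder theorem and
Eisenstein's criterion at one more prime, there is a primitive
irreducible $F\in\Z[X]$ of odd degree at least $3$ that is a unit
multiple of $X^{d_p}$ modulo each of the given primes. Then
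$\Z[X]/(F)$ embeds densely in $\R$ and has the given dimensions.
\end{proof}

%=========================================================================

\section{Handling multiplication and other operations}
\label{omin:section}

Now let $R$ be an ordered field with additional structure, in a
computable language. Assume that it is \emph{o-minimal}: every subset
of $R$ definable with parameters is a finite union of points and
intervals. We use the basic theory of such structures from \cite{vdD}.
Add all the symbols of $R$ to $L$, interpreting functions pointwise
and taking a relation to hold when it holds at every point. Tests may
now be arbitrary formulas about $R$, and
Lemma~\ref{pointwise:lemma} still holds.

\begin{theorem}\label{omin:theorem}
Let $T$ be the theory of $R$, and let $S$ be infinite. The first-order
theory of $R^S$ depends only on $T$ and the grade of $S$, and is
Turing equivalent to $T$.
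\end{theorem}

By Tarski's theorem, the theory with multiplication is therefore
decidable over every real closed field. The theory of $(\R,+,\cdot,\exp)$
is decidable if Schanuel's conjecture holds \cite{MW}, so the same is
true of its big O theory. We can also settle the question in \cite{AD}
about multiplication for the whole class of ordered rings.

\begin{corollary}
A quantifier-free formula of $L$ with multiplication is valid for all
infinite sets and all ordered rings if and only if it is valid in
$\R^\N$. Hence the set of such valid formulas is decidable.
\end{corollary}

\begin{proof}
It is enough to consider a clause
$\bigwedge_iq_i=O(r_i)\rightarrow\bigvee_js_j=O(t_j)$, where we can
include $1=O(0)$ among the disjuncts. Suppose it fails over some ring
$R'$, with $C\ge2$ witnessing all the hypotheses. Fix $j$, and suppose
that for every real $c$ there is a real $N$ such that
\[
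\forall\bar x\,\Bigl(\bigwedge_i|q_i(\bar x)|\le c\,|r_i(\bar x)|
\rightarrow|s_j(\bar x)|\le N|t_j(\bar x)|\Bigr)
\]
holds in $\R$. The least such $N\ge0$ is a nondecreasing semialgebraic
function of $c$, so $N=c^k$ works for some fixed $k$ and all $c\ge2$.
This statement transfers to the real closure of the fraction field of
$R'$. It gives $s_j=O(t_j)$ with constant $C^k$, a contradiction.
Hence for each $j$ there are real sequences satisfying the hypotheses
but not the $j$th disjunct. Interleaving them refutes the clause in
$\R^\N$.
\end{proof}

To prove the theorem, we show that up to growth rate, definable sets
are described by the ordering alone. From now on ``definable'' means
without parameters, unless parameters are named. A \emph{modulus} is a
definable, continuous, strictly increasing function $\alpha$ on
$[0,\infty)$ with $\alpha(x)>x$. Moduli are closed under sums and
composition. By the monotonicity theorem, every nondecreasing
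definable function on $[0,\infty)$ is dominated by one. Two
nonnegative tuples are \emph{$\alpha$-close} if $u_j\le\alpha(u_j')$
and $u_j'\le\alpha(u_j)$ for all $j$. Two sets are $\alpha$-close if
each point of either one is $\alpha$-close to a point of the other.

A \emph{chart} consists of definable functions
$t_0(\bar x),\dots,t_d(\bar x)$, a test $\theta(\bar x)$ implying
$0=t_0\le\dots\le t_d$, and a total preorder $\le_\tau$ on the symbols
$t_0,\dots,t_d,u_1,\dots,u_n$ in which $t_0$ is least and
$t_0<_\tau\dots<_\tau t_d$. A tuple $\bar u$ \emph{fits} the chart at
$\bar x$ if $\theta(\bar x)$ holds and $\bar u,\bar t(\bar x)$ satisfy
$z\le z'$ whenever $z\le_\tau z'$.

\begin{lemma}\label{chart:lemma}
Let $Z(\bar x)\subseteq[0,\infty)^n$ be a definable family of sets.
One can compute from $T$ a modulus $\alpha$ and finitely many charts
such that, for every $\bar x$, $Z(\bar x)$ is $\alpha$-close to the
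set of tuples that fit one of the charts at $\bar x$.
\end{lemma}

\begin{proof}
The conclusion is a first-order property of $\alpha$ and the charts.
So it is enough to show that they exist, since they can then be found
by search. Work in a sufficiently saturated and strongly homogeneous
model $M$ of $T$.

Say that two nonnegative elements have the same \emph{magnitude} if
they are $\alpha$-close for some modulus. The magnitudes are convex,
so they are linearly ordered; they correspond to the principal
$T$-convex subrings of \cite{DL}. Write $\ell(c)$ for the magnitude of
$c$. The least one is $\ell(0)$. By saturation, the ordering is dense
and has no greatest element.

\medskip\noindent\emph{Step 1. If $\ell(0)<\ell(c_1)<\dots<\ell(c_k)$,
then $c_1,\dots,c_k$ are independent for definable closure.} This is a
variant of the uniform growth bound of \cite{DM}. Let
\[
U_\alpha^k=\{\bar z:\alpha(0)\le z_1,\ \alpha(z_1)\le z_2,\ \dots,\
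\alpha(z_{k-1})\le z_k\}.
\]
We show by induction that every definable subset of $M^k$ either
contains or misses some $U^k_\alpha$. Take a cell decomposition
adapted to the set. Some $U^{k-1}_\alpha$ lies in one cell of the
projected decomposition. The top cell over it is either the whole
cylinder or the region above a continuous function $h$. In the latter
case, $h$ is bounded on each of the closed and bounded sets
$\{\bar z\in U^{k-1}_\alpha:z_{k-1}\le x\}$, by a nondecreasing
definable function of $x$. Enlarging $\alpha$ past this bound puts
$U^k_\alpha$ in the top cell. (If $k=1$, $h$ is a constant.) Now
$\bar c$ lies in every $U^k_\alpha$, and these sets have nonempty
interior. So every definable set containing $\bar c$ has nonempty
interior, which gives independence.

\medskip
For a finite tuple $\bar a$, let $\Mag(\bar a)$ be the set of
magnitudes of nonnegative elements definable from $\bar a$. By Step 1
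it has at most $|\bar a|+1$ members. If $\ell(c)\notin\Mag(\bar a)$,
then by o-minimality the type of $c$ over $\bar a$ is determined by
the position of $\ell(c)$ relative to $\Mag(\bar a)$. In particular
$\ell(c)$ has an infinite orbit under the automorphisms fixing
$\bar a$.

\medskip\noindent\emph{Step 2. If $\ell(c)\notin\Mag(\bar a)$, then
$\Mag(\bar a,c)=\Mag(\bar a)\cup\{\ell(c)\}$.} Suppose $d$ is
definable from $\bar a,c$ and has some other magnitude. Neumann's
lemma \cite{Ne} says that in a group action, a finite set of points
with infinite orbits can be moved off any given finite set. So for
each $k$ there are conjugates $(c_1,d_1),\dots,(c_k,d_k)$ of $(c,d)$
over $\bar a$ whose $2k$ magnitudes are distinct, and different from
$\ell(0)$. These $2k$ elements are independent by Step 1, but are
definable from $\bar a,c_1,\dots,c_k$. This is impossible for
$k>|\bar a|$.

\medskip\noindent\emph{Step 3. Let $Z=Z(\bar a)$. Whether a tuple of
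magnitudes lies in $\ell(Z)$ depends only on its order type over
$\Mag(\bar a)$.} Let $\bar b\in Z$, and choose representatives
$c_1,\dots,c_k$ of its distinct magnitudes outside $\Mag(\bar a)$. Let
$c'_1,\dots,c'_k$ represent the corresponding magnitudes in another
tuple of the same order type. By Step 2,
\[
\Mag(\bar a,c_1,\dots,c_i)=\Mag(\bar a)\cup\{\ell(c_1),\dots,\ell(c_i)\},
\]
and similarly for $\bar c'$. So, by induction on $i$, the tuples
$\bar c$ and $\bar c'$ have the same type over $\bar a$. An
automorphism fixing $\bar a$ and taking $\bar c$ to $\bar c'$ takes
$\bar b$ to a point of $Z$ with the required magnitudes.

\medskip\noindent\emph{Step 4. The set $\ell(Z)$ is closed in the
product of the order topologies.} Suppose $\ell(\bar c)\notin\ell(Z)$.
For every $\alpha$, the box of points $\alpha$-close to $\bar c$
misses $Z$. By saturation, so does some box $\prod_j[d_j,e_j]$ with
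$\ell(c_j)<\ell(e_j)$ and with either $\ell(d_j)<\ell(c_j)$ or
$d_j=0$. This gives a neighborhood of $\ell(\bar c)$ that misses
$\ell(Z)$.

\medskip
Choose definable functions such that
$0=t_0(\bar a)<\dots<t_d(\bar a)$ represent the distinct members of
$\Mag(\bar a)$. Since the magnitudes are densely ordered, the closure
of an order type is obtained by making its inequalities weak. By Steps
3 and 4, there are therefore finitely many preorders $\le_\tau$ such
that $\ell(Z)=\ell(Z')$, where $Z'$ is the set of tuples satisfying
the weak inequalities of one of them with the values $\bar t(\bar a)$.
By saturation, a single modulus makes $Z$ and $Z'$ close.

This closeness, together with $0=t_0\le\dots\le t_d$, is expressed by
a test $\theta$ true of $\bar a$. By saturation again, finitely many
such tests cover all tuples $\bar a$. Take the corresponding charts,
and the sum of the moduli.
\end{proof}

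\begin{proof}[Proof of Theorem~\ref{omin:theorem}]
Take $D=\emptyset$. An increasing cofinal $\kappa$-sequence in $R$
shows that every nonnegative function in $R^S$ is $\approx$ to a
gauge, and conversely. So Theorem~\ref{gauge:theorem} applies to
formulas $\Phi$ about sets and nonnegative functions that are built
from inclusion and boundedness. We show that from any formula $\ph$
one can compute, using $T$, such a $\Phi$, tests $\theta_i$, and
nonnegative definable functions $w_j$ with
\begin{equation}\label{omin:eq}
R^S\models\ph(\bar f)\iff
\Phi\bigl(\{\theta_1(\bar f)\},\dots;\ w_1(\bar f),\dots\bigr).
\end{equation}
Atomic formulas and connectives are treated as in
Lemma~\ref{translation:lemma}. For a quantifier we must express that
some $g$ satisfies $A_i=\{\theta_i(\bar f,g)\}$ and
$u_j\approx w_j(\bar f,g)$ for all $i$ and $j$.

This can be done separately on each set $A$ of the partition generated
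by the $A_i$. Let $Z(\bar x)$ be the set of tuples $\bar w(\bar x,y)$
such that the $\theta_i(\bar x,y)$ have the truth values required on
$A$, and apply Lemma~\ref{chart:lemma}. We claim that $g$ exists on
$A$ if and only if $A$ can be partitioned into sets, one for each
chart, on which the test of the chart holds of $\bar f$, and on which
$\bar u,\bar t(\bar f)$ satisfy $z\lesssim z'$ whenever
$z\le_\tau z'$.

Given $g$, choose at each point a chart and a tuple that fits it and
is $\alpha$-close to $\bar w(\bar f,g)$. Functions that are
$\alpha$-close everywhere are $\approx$, so sorting the points by
chart gives the partition. Conversely, on each part put
\[
u_j'=\min\bigl(t_j^+,\ \max\{z:z\le_\tau u_j\}\bigr),
\]
where $t_j^+$ is the first $t_i$ with $u_j\le_\tau t_i$, or $\infty$
if there is none. Then $u'_j\approx u_j$, and $\bar u'$ fits the chart
at every point. So we can choose $g$ pointwise, with the required
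truth values, to make $\bar w(\bar f,g)$ $\alpha$-close to $\bar u'$.

This establishes (\ref{omin:eq}). For a sentence, the tests are
decided by $T$ and the $w_j$ are constant, so
Theorem~\ref{gauge:theorem} applies. In the other direction,
Lemma~\ref{pointwise:lemma} reduces $T$ to the theory of $R^S$.
\end{proof}

%=========================================================================

\section{Handling fixed rates of growth}

We next add quantifiers and multiplication to the treatment of named
real sequences in \cite{AD}. On the \emph{eventual} reading, equations
and big O equations in $\R^\N$ are only required to hold outside a
finite set.

\begin{theorem}\label{fixed:theorem}
Let $G_1,\dots,G_k\in\R^\N$ be such that every integer polynomial in
$\bar G$ eventually has constant sign. Suppose one can decide, given
integer polynomials $p$ and $q$, whether $p(\bar G)>0$ eventually, and
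whether $p(\bar G)=O(q(\bar G))$ eventually. Then, on the eventual
reading, the first-order theory of $\R^\N$ in $L$ with multiplication
and names for the $G_i$ is decidable.
\end{theorem}

The hypotheses hold, uniformly, for any finite list of products of the
functions $x^q$, $(\log x)^q$, and $e^{qx^r}$, with $q$ and $r>0$
rational. Indeed, the quotient of two distinct products tends to $0$
or $\infty$, and we can tell which, so both questions are settled by
leading terms.

\begin{proof}
The finite subsets of $\N$ are definable, as the sets of grade $0$. So
a sentence can be rewritten as $\ph(\bar G)$, where $\ph$ uses the
original reading and is unaffected by changing $\bar G$ at finitely
many points. Apply (\ref{omin:eq}) over the real field.

By Tarski's theorem, every test is eventually constant along $\bar G$,
with a computable value. Replacing an initial segment of $\bar G$ by
copies of a later value, we can assume that each
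$\{\theta_i(\bar G)\}$ is $\emptyset$ or $\N$. Considering the tests
$w\le c$ for integers $c$, we see that every nonnegative definable
function $w$ is either bounded along $\bar G$ or tends to infinity.

We can decide which. In a nonprincipal ultrapower of $\R$, let $V$ be
the convex hull of $\Z$. By the dichotomy just noted, $w(\bar G)$ is
bounded if and only if its class is in $V$. The theory of real closed
fields with a proper convex subring $V$ eliminates quantifiers in the
language of ordered rings with the relation $a\in bV$ \cite{CD}. So
this condition is effectively a Boolean combination of conditions
$p(\bar G)>0$ and $p(\bar G)\in q(\bar G)V$, and these are the ones we
have assumed decidable.

Each $w_j(\bar G)$ is thus known either to be bounded, or to be
bounded only on finite sets. These descriptions determine it up to
$\approx$ and can be written in the gauge language, so
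Theorem~\ref{gauge:theorem} completes the proof.
\end{proof}

%=========================================================================

\section{An undecidable theory}

Finally we return to the linear language $L$, and show that
Theorem~\ref{linear:theorem} does not extend to all ordered rings.

\begin{theorem}\label{undecidable:theorem}
There is a countable ordered ring $R_*$ such that $(R_*,+,<,1)$ has a
decidable theory, but every class of structures $R^S$ that contains
$R_*^S$ for some infinite $S$ has an undecidable theory in $L$. In
particular, the set of sentences valid for all infinite sets and all
ordered rings is undecidable.
\end{theorem}

\begin{proof}
Fix a computable sequence $g_0,g_1,\dots$ of integers $\ge2$ in which
every finite sequence of such integers occurs as a block. Let $p_0=0$
and $p_{i+1}=p_i+g_i$. Choose algebraically independent reals
$t_1,t_2,\dots$. Put $H_0=\Z$, and for $n\ge1$ put
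\[
H_n=\begin{cases}
\Q[t_1,\dots,t_{n-1}]+\Z t_n&\text{if $n$ is one of the $p_i$,}\\
\Q[t_1,\dots,t_{n-1}]&\text{otherwise.}
\end{cases}
\]
Then $H_mH_n\subseteq H_{m+n}$, so $R_*=\bigoplus_nH_nX^n$ is a
subring of $\R[X]$. Order it by the sign of the leading coefficient.
For functions with no zeros, $f=O(h)$ says that $\deg f-\deg h$ is
bounded above.

As an ordered group, $R_*$ is the lexicographic sum of $\Z$ and the
groups $\bigoplus_{p_i<n\le p_{i+1}}H_n$, for $i\in\N$. Each of these
consists of a nonzero divisible group below a dense Archimedean group
$H$ with $|H/pH|=p$ for all primes $p$. These invariants determine the
theory of $H$ \cite{RZ}, so all the groups in the sequence have the
same decidable theory. The theorem on weak products in \cite{FV}
reduces the theory of their sum to this one and the weak monadic
theory of $(\N,<)$, which is decidable \cite{Bu}. So $(R_*,+,<,1)$ is
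decidable.

For $x\in R_*-2R_*$, define the \emph{position} of $x$ to be the
largest $i$ such that the coefficient of $X^{p_i}$ in $x$ is not in
$2H_{p_i}$. Then $p_i$ is the least degree of a member of $x+2R_*$.
The position of $x$ is at most that of $y$ if and only if
\[
\forall y'\in y+2R_*\ \ \exists x'\in x+2R_*\quad|x'|\le|y'|.
\]
For different positions this follows by comparing degrees. For equal
positions $i>0$ it follows from the density of $2H_{p_i}$, and for
$i=0$ we can take $x'=1$.

Thus functions from $S$ to $R_*-2R_*$ represent arbitrary functions
$z:S\to\N$. By Lemma~\ref{pointwise:lemma}, their pointwise ordering
and successor are definable. Write $g_z$ for the function
$s\mapsto g_{z(s)}$. If $f$ represents $z$ and $h$ represents $z+1$,
then $g_z$ is bounded on $A$ if and only if
\[
\forall f'\ \exists h'\quad h+2h'=O(f+2f')\text{ on }A.
\]
Hence the relation ``$g_x\approx g_y$ on $A$'' is definable too.

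Given parameters $a,b,c:S\to\N$, call a set $A$ \emph{null} if there
are $x,y$ such that $a\le x<y\le b$ and $g_x\approx g_y$ on $A$. Null
sets are closed under subsets and finite unions. A \emph{condition} is
a set that is not null, and a \emph{name} is a function $x$ with
$a<x\le b$ everywhere. For formulas with one binary relation symbol
$E$ and no equality, define forcing by conditions as follows:
\begin{itemize}
\item $A\Vdash E(x,y)$ if every condition contained in $A$ contains a
  condition on which $b<z<c$, $g_x\approx g_z$, and
  $g_y\approx g_{z+1}$, for some $z$;
\item $A\Vdash\psi\wedge\psi'$ if $A$ forces both;
\item $A\Vdash\neg\psi$ if no condition contained in $A$ forces $\psi$;
\item $A\Vdash\forall x\,\psi(x)$ if $A\Vdash\psi(x)$ for every name $x$.
\end{itemize}
For a sentence $\psi$, let $\psi^*$ be the sentence of $L$ saying
that, for all parameters for which there is a name, every condition
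forces $\psi$.

Suppose $\psi$ is logically valid. Then $\psi^*$ holds in every
structure $R^S$. For whatever our formulas happen to define there, the
conditions are partially ordered by inclusion, and the clauses above
describe a model with values in the Boolean algebra of regular open
subsets of that ordering.

Now suppose $\psi$ fails in a finite structure $(\{1,\dots,d\},E)$. We
show that $\psi^*$ fails in $R_*^S$. Let $k_0$ be the constant
function $2$, and choose $k_1,\dots,k_d:S\to\N$ that together run
through exactly the tuples with $2<k_1<\dots<k_d$. At each point,
choose $a,b,c$ so that $g_a,\dots,g_b$ is the sequence
$k_0,k_1,\dots,k_d$, and $g_{b+1},\dots,g_c$ is the concatenation, in
a fixed order, of the triples $k_0,k_i,k_j$ for $(i,j)\in E$.

We claim that $S$ is a condition; compare \cite[Section 2]{BPT}.
Otherwise $S$ is covered by finitely many sets, on each of which
$k_i\approx k_j$ for some $i<j$. Regard $k_1+\frac12,\dots,k_d+\frac12$
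as gauges, with $\kappa=\omega$. A set with one point for each tuple
is uniform, with grades $(1,\dots,1,0)$. By
Lemma~\ref{tree:lemma}(b), one of the covering sets contains a uniform
set of the same kind. There we can hold $k_0,\dots,k_{j-1}$ fixed
while $k_j$ is unbounded, contradicting $k_i\approx k_j$.

On a condition, $k_i\approx k_j$ holds only if $i=j$. Also, given
finitely many functions $x$ between $a$ and $c$, every condition
contains one on which all the differences $x-a$ are constant. So if
$x=a+i$ and $y=a+j$ on a condition $A$, with $1\le i,j\le d$, then
$A\Vdash E(x,y)$ exactly when $k_i,k_j$ occur consecutively in the
second part of the block, that is, when $(i,j)\in E$. By induction,
whenever the names in a formula have constant offsets from $a$ on $A$,
the formula is forced by $A$ if and only if it is true of those
offsets. For the universal quantifier, use the fact that $A$ forces a
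formula as soon as every condition contained in $A$ contains one that
does. Thus $S$ does not force $\psi$.

By Trakhtenbrot's theorem, in its form for one binary relation without
equality, no decidable set contains all the valid sentences and none
that fail in a finite structure \cite{BGG}. If the theory of our class
were decidable, the set of $\psi$ such that $\psi^*$ belongs to it
would be such a set.
\end{proof}

The constant $1$ is not essential here. It was used only to represent
subsets of $S$, and one can instead represent a set by any function
having it as support.

%=========================================================================

\section{Questions}

We have not determined the complexity of any of these procedures, and
as described they are far from practical. It would be useful to have
sharp bounds, beginning with the linear theory of $\Q^\N$.

Theorems~\ref{linear:theorem} and~\ref{undecidable:theorem} do not
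characterize the ordered rings for which the linear theory is
decidable. For example, we have not treated $\Z[X]$ with $X$ infinite,
or polynomial rings in infinitely many variables.

Over $\Z$, multiplication makes even the quantifier-free fragment
undecidable, since $p(\bar f)\ne0$ is valid exactly when the
polynomial $p$ has no integer zero. Composition has the same effect on
$\Z^\Z$, since every countable semigroup embeds in that monoid, so
that Horn clauses encode the word problem. Is there a useful decidable
fragment in which unknown functions can be composed, for instance when
they are required to be increasing?

\end{document}
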